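# Bounds on the Lyapunov spectrum and the relaxation time of a one-dimensional gravitating sheet system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lyapunov spectrum and the microscopic relaxation of $N$ gravitating sheets are bounded rigorously, for the exact dynamics in microcanonical equilibrium. Up to powers of $\log N$, the $k$th Lyapunov exponent is at most $k^{-1/3}+N^{-1/4}$ per crossing time, for every $k$. Hence the $N^{-1/5}$ law found numerically by Tsuchiya and Gouda can hold for at most about $N^{3/5}$ exponents, and it fails at large $N$ for the Kolmogorov–Sinai entropy per sheet. The energies of individual sheets are shown to be conserved for $N^{2/3}$ crossing times, again up to logarithms.

## I. Introduction

A many-body system loses the memory of its initial state in two ways. Nearby orbits separate, and the particles exchange energy. The one-dimensional gravitating sheet system (OGS) is the simplest self-gravitating model in which the two time scales can be compared.

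Tsuchiya, Gouda and Konishi [1] found that the energies of individual sheets mix in a time of order $Nt_c$, where $t_c$ is the crossing time. They called this the *microscopic relaxation*. More recently, Roule et al. [2] showed that the diffusion measured in simulations agrees with Balescu–Lenard theory. Proofs for interacting mean-field systems reach much shorter times. Duerinckx and Saint-Raymond [3] justified the kinetic description up to a small power of $N$, for smooth forces in a homogeneous background. For the OGS, the size $N^{-1/2}$ of the force fluctuations guarantees conservation of individual energies only up to $N^{1/2}t_c$.

On the side of instability, Benettin, Froeschlé and Scheidecker [4] conjectured that the Kolmogorov–Sinai (KS) entropy grows linearly with $N$. Milanović, Posch and Thirring [5] computed the Lyapunov spectrum of small systems and suggested that its shape converges. Tsuchiya and Gouda [6] went up to $N=256$. They reported that the maximum exponent and the KS entropy per sheet both decrease as $N^{-1/5}$, a law still quoted in later work [7]. In the Hamiltonian mean-field model, approximate theory and simulations give $N^{-1/3}$ in several regimes [8,9]. We know of no published proof of a large-$N$ law for the spectrum of the OGS.

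In this paper we bound every Lyapunov exponent of the OGS and raise the lower bound on the microscopic relaxation time to $N^{2/3}t_c$, up to logarithms. We use no softening, kinetic closure or ergodic hypothesis. As in Barré, Hauray and Jabin [10], the invariance of the Gibbs measure controls the true trajectories. The time scales $N^{1/4}$ and $N^{1/3}$ that enter our proofs also appear in the work of Bodineau and Le Bris [11] on a tagged particle in a free gas.

## II. Model and equilibrium estimates

We take total mass one and $2\pi G=1$, and fix the centre of mass at rest at the origin. The motion is generated by

$$H=\frac12\sum_i v_i^2+\frac1N\sum_{i<j}|x_i-x_j|,\qquad t_c=(H/N)^{1/2}.$$

Between crossings, a tangent vector obeys $\delta\dot x=\delta v$ and $\delta\dot v=0$. When sheets $i$ and $j$ cross with relative velocity $u$,

$$\delta v\mapsto\delta v-\frac{2}{N|u|}L_{ij}\,\delta x, \tag{1}$$

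where $L_{ij}$ is the matrix of the quadratic form $(\delta x_i-\delta x_j)^2$. Triple and tangential crossings concern only a null set of orbits. Let $M_t$ be the tangent map and $\lambda_1\ge\dots\ge\lambda_N\ge0$ the upper half of its Lyapunov spectrum. As in the numerical literature, $h_{\rm KS}$ denotes $\lambda_1+\dots+\lambda_N$.

Microcanonical averages are written $\langle\cdot\rangle$. The scaling $(x,v,t)\mapsto(a^2x,av,at)$ identifies all energy surfaces, so we may work with the invariant canonical measure $\mathbb P\propto\exp(-2H)$. Under $\mathbb P$, the ratio $H/N$ concentrates at $3/4$.

This measure is exactly solvable [12]. The potential energy is $N^{-1}\sum_l l(N-l)(x_{(l+1)}-x_{(l)})$, where the $x_{(l)}$ are the ordered positions. Therefore

$$x_{(l+1)}-x_{(l)}=\frac{NX_l}{2l(N-l)},\qquad v_i=Y_i-\bar Y, \tag{2}$$

where the $X_l$ are unit exponentials, the $Y_i$ are centred Gaussians of variance $1/2$, and all are independent. Computing the flux through the surfaces of zero gap gives, for even $\phi\ge0$,

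$$\mathbb E\sum_{\text{crossings in }[0,T]}\frac{\phi(u)}{N|u|}\le NT\int\phi(u)\,du. \tag{3}$$

In particular $\log\|M_T\|$ is integrable. The exponents thus exist almost everywhere by Oseledets' theorem [13], and subadditivity gives, for every $T>0$,

$$\mathbb E(\lambda_1+\dots+\lambda_k)\le T^{-1}\,\mathbb E\log\|\wedge^kM_T\|. \tag{4}$$

**Notation.** From now on $N$ is large and $\varepsilon=N^{-1/2}$. Both $A\lesssim B$ and $A=O(B)$ mean $|A|\le(\log N)^CB$ for some constant $C$, and $\asymp$ means a two-sided bound of this kind. A sum over dyadic scales therefore costs nothing.

**Mean-field orbits.** For $z=(x,v)$ put

$$V(x)=\log\cosh x,\qquad e=\tfrac12v^2+V(x),\qquad r=\sqrt{2e},\qquad f=\frac{\exp(-2e)}{2\sqrt\pi}.$$

Let $\mu$ be the empirical probability measure of the sheets at time $t$, and let $\nu=\mu-f$. The exact equations of motion are

$$\dot v_i=-V'(x_i)+F_i,\qquad F_i=F(t,x_i),\qquad F(t,x)=-\int\operatorname{sgn}(x-x')\,d\nu(z').$$

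To construct an angle variable for the potential $V$, set $\xi=\operatorname{sgn}(x)\sqrt{2V}$ and $\xi-\mathrm iv=r\exp(\mathrm i\gamma)$. On a mean-field orbit $\dot\gamma=1/m(\xi)$, where $m^2=\xi^2/(1-\exp(-\xi^2))$. The frequency $\Omega(e)$ and the angle $\theta$ are given by

$$\frac{2\pi}{\Omega}=\int_0^{2\pi}m(r\cos\gamma)\,d\gamma,\qquad \theta=\gamma+\frac1{2\pi}\int_0^{2\pi}\alpha\,[\Omega\, m(r\cos(\gamma+\alpha))-1]\,d\alpha .$$

The derivative of $m^2$ with respect to $\xi^2$ lies in $[1/2,1]$. Hence, for $e\lesssim1$,

$$\Omega\asymp1,\qquad-\Omega'(e)\asymp1. \tag{5}$$

The map $z\mapsto\zeta=r\exp(\mathrm i\theta)$ is smooth, also at the origin, and its Jacobian has modulus $\Omega$. Its derivatives and those of its inverse are $O(1)$ for $e\lesssim1$.

**Lemma 1.** *Let $T\le N$. There is an event $\mathcal G$ of probability at least $1-N^{-100}$ on which, for all $t\in[0,T]$:*

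*(a) $|z_i|\lesssim1$ for all $i$;*

*(b) $|\nu(Q)|\lesssim\varepsilon f(Q)^{1/2}+1/N$ for every axis-parallel rectangle $Q$, bounded or not;*

*(c) for all intervals $I$ and $J$, the set $\{e\in I,\ \theta\in J\}$ contains $O(N|I||J|+1)$ sheets.*

*Proof.* We use Bernstein's inequality with union bounds over nets of polynomial size, which costs only logarithms. By invariance and a time grid of mesh $N^{-3}$, it suffices to consider one time.

From (2),

$$x_{(l)}=\frac12\sum_{n<l}\frac{X_n}{N-n}-\frac12\sum_{n\ge l}\frac{X_n}{n}.$$

Since all $X_n$ and $Y_i$ are $O(1)$, (a) follows. With $l_*=\min(l,N-l)$, we also get $x_{(l)}=\frac12\log\frac l{N-l}+O(l_*^{-1/2})$.

If $l_*$ exceeds a suitable power of $\log N$, the $f$-mass between $x_{(l)}$ and $x_{(l+1)}$ is therefore $N^{-1}X_l(1+O(l_*^{-1/2}))$. A run of $n$ such gaps has mass $(n+O(\sqrt n))/N$. The two remaining tails have $O(1)$ sheets and mass $O(1/N)$. This proves (b) for vertical strips.

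Now condition on the positions, and apply Bernstein's inequality to the $Y_i$ of each run. The shift $\bar Y=O(\varepsilon)$ changes the Gaussian density by a factor $1+O(\varepsilon)$ in the range (a). This proves (b).

For (c), every $x$-interval of length $1/N$ contains $O(1)$ sheets. So for a fixed set $A$ and shift $c$, the conditional mean of $\#\{i:(x_i,Y_i-c)\in A\}$ is $O(N)$ times the area of the $1/N$-neighbourhood of $A$. The set in (c), restricted to $e\lesssim1$, has area $O(|I||J|)$ and perimeter $O(1)$. Apply Bernstein's inequality with $A$ equal to its $1/N$-neighbourhood. ∎

All pathwise estimates below are made on $\mathcal G$. By (b),

$$|F|\lesssim\varepsilon,\qquad|F(t,x)-F(t,x')|\lesssim\varepsilon|x-x'|^{1/2}+1/N\lesssim|x-x'|+1/N. \tag{6}$$

**Pair kernels.** Write $y=x-x'$, $u=v-v'$ and $u_\sigma=(u^2+\sigma^2)^{1/2}$, where $\sigma$ will be $\varepsilon$ or $1/N$. Let $\mathcal K_m$ be the class of kernels $\operatorname{sgn}(y)K_0(z,z')$ such that $K_0$ is smooth, is supported in $|y|\le u_\sigma$, and has $n$th derivatives $O(u_\sigma^{-m-n})$. Only $|u|\lesssim1$ matters, since larger velocities carry no sheets and negligible $f$-mass.

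**Lemma 2.** *(a) Let $|z|\lesssim1$, and let $K$ vanish for $u_\sigma<\varepsilon/2$. If $K\in\mathcal K_1$, then $\int K(z,z')\,d\nu(z')=O(\varepsilon)$. If $K\in\mathcal K_2$, then $\int|K|\,d(\mu+f)=O(1)$.*

*(b) If $K\in\mathcal K_1$ vanishes for $u_\sigma<1/(2T)$, the matrix $N^{-1}K(z_i,z_j)$ has trace norm $O(T)$.*

*Proof.* Cut $K$ smoothly into dyadic pieces $u_\sigma\sim\rho$. In $z'$, each piece lives in a square of side comparable to $\rho$, and it is smooth on either side of $x'=x$.

(a) Integrate by parts in $x'$ and $v'$ on each side and use Lemma 1(b). A piece of a kernel in $\mathcal K_1$ contributes $O(\rho^{-1}(\varepsilon\rho+1/N))=O(\varepsilon)$. For $\mathcal K_2$, direct counting gives $O(\rho^{-2}(\rho^2+1/N))=O(1)$.

(b) First omit the factor $\operatorname{sgn}(y)$, and use a smooth partition of unity by squares of side $\rho$. On a pair of nearby squares, containing $n$ and $n'$ sheets, the piece is a Fourier series whose coefficients have absolute sum $O(1/\rho)$. Each Fourier mode gives a rank-one matrix of norm at most $\sqrt{nn'}/N$. Summing over the squares gives $O(1/\rho)$, which is $O(T)$.

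Multiplying the entries by $\operatorname{sgn}(x_i-x_j)$ costs only a logarithm, by the usual triangular truncation argument. Indeed, order the sheets and bisect the index set repeatedly. The upper triangle is then a union of about $\log_2N$ families of blocks, each with disjoint rows and disjoint columns. Restriction to one family does not increase the trace norm. ∎

Fix a smooth even cutoff $\chi$, equal to one on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Define

$$\psi(\alpha)=|\alpha|\chi(\alpha),\qquad p=\frac u{u_\sigma}\,\psi\!\left(\frac y{u_\sigma}\right)\in\mathcal K_0 .$$

Let $\mathcal L$ denote differentiation along the mean-field flow in all arguments, and put $d_{ij}=|z_i-z_j|$. The next lemma says that the force fluctuation is Lipschitz up to a time derivative.

**Lemma 3.** *One can write $F_i=\dot G_i+U_i$, where*

$$|G_i|+|U_i|\lesssim\varepsilon,\qquad|G_i-G_j|+|U_i-U_j|\lesssim\varepsilon d_{ij}+1/N.$$

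*Proof.* Take $\sigma=\varepsilon$ and $G_i=-\int p(z_i,z')\,d\nu(z')$. The bounds on $G_i$ follow from Lemma 2(a), applied to $p$ and $\nabla p$. Since $f$ is invariant under the mean-field flow, differentiation gives, at $z=z_i$,

$$\begin{aligned}F_i-\dot G_i={}&-\int\big[\operatorname{sgn}y-\psi'(y/u_\sigma)+(V'(x)-V'(x'))\,\partial_up\big]\,d\nu-\int F(t,x')\,\partial_up\,d\mu\\&-\int\frac{\sigma^2}{u_\sigma^2}\,\psi'(y/u_\sigma)\,d\nu+F_i\int\partial_up\,d\nu .\end{aligned}$$

The bracket and $\partial_up$ are continuous in $z$, with gradients in $\mathcal K_1$ and $\mathcal K_2$ respectively. By Lemma 2(a) and (6), the first line is a function of $z$ whose size and Lipschitz constant are $O(\varepsilon)$. By the same estimates, the second line is $O(1/N)$. ∎

## III. Results

We begin with the spectrum.

**Theorem 1.** *There is a constant $C$ such that, for all sufficiently large $N$ and all $1\le k\le N$,*

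$$t_c\,\langle\lambda_1+\dots+\lambda_k\rangle\le(\log N)^C\,\big(k^{2/3}+kN^{-1/4}\big).$$

In particular,

$$t_c\langle\lambda_k\rangle\lesssim k^{-1/3}+N^{-1/4},\qquad t_c\langle h_{\rm KS}\rangle\lesssim N^{3/4}. \tag{7}$$

Thus, for any $\delta>0$, all exponents with $k\ge N^{3/5+\delta}$ are $o(N^{-1/5})$. The entropy bound alone would give this only for $k\ge N^{19/20+\delta}$. By Markov's inequality, (7) also holds orbit by orbit outside a set whose microcanonical measure tends to zero.

For the proof, let $\Lambda$ be a sufficiently large fixed power of $\log N$, and suppose that

$$\Lambda\le T\le N^{1/4}/\Lambda,\qquad T^3\le k\le N. \tag{8}$$

Then $\varepsilon T^2\le\Lambda^{-2}$. We shall show that

$$\mathbb E\log\|\wedge^kM_T\|\lesssim k. \tag{9}$$

We first show that shear prevents most close pairs from staying close. Call $i$ and $j$ *neighbours* if $d_{ij}\le2/T$ at some time in $[0,T]$. For such a pair, put

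$$r=\min(r_i(0),r_j(0)),\quad w=e_i-e_j,\quad\varphi=\theta_i-\theta_j,\quad D=|w(0)|+|\varphi(0)|/T,$$

where $\varphi$ is continuous in time and $|\varphi(0)|\le\pi$. Since $|\dot r_i|\lesssim\varepsilon$, both amplitudes equal $r+O(1/T)$ throughout $[0,T]$. In particular $D\lesssim1/T$. We divide the neighbours into three classes:

- *central*, if $r<T^{-1/2}$;
- *slow*, if $r\ge T^{-1/2}$ and $D<\Lambda T/(Nr)$;
- *regular*, otherwise.

**Lemma 4.** *A slow pair satisfies $|w|\lesssim T/(Nr)$ throughout $[0,T]$. A regular pair satisfies*

$$\min_{[0,T]}d_{ij}\gtrsim\frac Dr,\qquad\int_0^T\frac{dt}{d_{ij}}\lesssim\frac1{rD}.$$

*Proof.* Both amplitudes stay in $[r/2,2r]$. Hence $d_{ij}\asymp|w|/r+r\|\varphi\|$, where $\|\varphi\|$ is the distance to $2\pi\mathbb Z$. Put

$$\eta=\varepsilon\max_{[0,T]}d_{ij}+1/N,\qquad D_*=\max\big(D,\Lambda T/(Nr)\big).$$

The implicit constants in the following estimates do not depend on $\Lambda$.

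Suppose that $\Phi(z)$, $\mathcal L\Phi$ and their gradients are $O(B)$ on this annulus. Lemma 3 and an integration by parts give

$$\int_{t'}^t[\Phi(z_i)F_i-\Phi(z_j)F_j]=O\big((1+t-t')B\eta\big).$$

We have $\dot e_i=v_iF_i$ and $\dot\theta_i=\Omega(e_i)+F_i\,\partial_v\theta$. So we take $\Phi=v$ with $B=1$, and $\Phi=\partial_v\theta$ with $B=r^{-2}\le T$. Using (5), we obtain

$$w(t)=w(0)+O(T\eta),\qquad\varphi(t)-\varphi(t')=-\int_{t'}^t\kappa w+O\big((1+t-t')T\eta\big), \tag{10}$$

where $\kappa(t)\asymp1$.

It follows that $d_{ij}\lesssim rT(D_*+T\eta)$. Insert this in the definition of $\eta$. Since $\varepsilon T^2\le\Lambda^{-2}$, the term containing $\eta$ can be absorbed, and

$$T\eta\lesssim\varepsilon T^2D_*+T/N\lesssim D_*/\Lambda .$$

This proves the claim for slow pairs.

For a regular pair $D_*=D$. Put $B_0=8(1+\max\kappa)$ and distinguish two cases.

If $|w(0)|<D/B_0$, then $|\varphi(0)|\ge7TD/8$, and by (10) $\varphi$ changes by at most $TD/4$. So $d_{ij}\gtrsim rTD\ge D/r$, and both claims follow.

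If $|w(0)|\ge D/B_0$, then $w$ keeps its sign and $|w|\gtrsim D$, which gives the first claim. Also $|\varphi(t)-\varphi(t')|\gtrsim D(t-t')$ whenever $t-t'\ge1$, and the range of $\varphi$ is $O(1)$. For $\alpha\ge D$, the time spent in $\|\varphi\|\le\alpha$ is therefore $O(\alpha/D)$. Summing over dyadic $\alpha$ gives the second claim. ∎

*Proof of Theorem 1.* For a matrix $A$, let $\|A\|_{(k)}$ and $|A|_k$ be the $\ell^1$ and $\ell^2$ norms of its $k$ largest singular values. For a linear system $\dot Y=AY$, the growth rate of $\log\|\wedge^kY\|$ is at most $\|A\|_{(k)}$. A jump $Y\mapsto(1+A)Y$ increases this logarithm by at most $\|A\|_{(k)}$.

Call a term of the generator, or a family of jumps, *negligible* if its norm $\|\cdot\|_{(k)}$, integrated or summed over $[0,T]$, has expectation $O(k/T)$ on $\mathcal G$. By (8), each of the following bounds suffices, pointwise or in the mean:

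$$\text{operator norm }O(T^{-2}),\qquad\text{trace norm }O(T),\qquad\text{Hilbert–Schmidt norm }O(T^{-1/2}).$$

*Step 1: removal of the kicks.* Take $\sigma=1/N$ and $s=\partial_yp\in\mathcal K_1$. This kernel is symmetric, and

$$\mathcal Ls=2\delta(y)\,u^2/u_\sigma^2+q,\qquad q\in\mathcal K_1 .$$

Let a bar denote integration in $z'$ against $f$. Then $\mathcal L\bar s=V''+\bar q+O(1/N)$ and $\partial_v\bar s=O(1)$. Put

$$S=\frac1N\sum_{i<j}s(z_i,z_j)L_{ij}-\operatorname{diag}\bar s(z_i),\qquad\delta\tilde v=\delta v+S\,\delta x .$$

Between crossings,

$$\delta\dot x=\delta\tilde v-S\,\delta x,\qquad\delta\dot{\tilde v}=-\operatorname{diag}V''(x_i)\,\delta x+(R-S^2)\,\delta x+S\,\delta\tilde v, \tag{11}$$

where

$$R=\frac1N\sum_{i<j}\big[q+(F_i-F_j)\,\partial_us\big]L_{ij}-\operatorname{diag}\big[\bar q(z_i)+O(\varepsilon)\big].$$

At a crossing, $s$ jumps by $2|u|/u_\sigma^2$. So only the fraction $\sigma^2/u_\sigma^2$ of the kick (1) remains in $\delta\tilde v$. By (3), the remaining kicks have expected total trace norm $O(NT\sigma)=O(T)$, and they are negligible.

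*Step 2: reduction to regular pairs.* Define the *near parts* of $S$ and $R$ from their pair sums. Insert the factor $\chi(Tu_\sigma)$ in the off-diagonal entries and the factor $\chi(u_\sigma/\varepsilon)$ in the diagonal entries. All that is left over is negligible:

- On the diagonal, the remaining terms in $s$ and $q$ combine with $\bar s$ and $\bar q$. The result is $O(\varepsilon)$, by Lemma 2(a) and because the region $u_\sigma\le\varepsilon$ contributes $O(\varepsilon)$ to $\bar s$ and $\bar q$.
- Off the diagonal, the remaining terms in $s$ and $q$ have trace norm $O(T)$, by Lemma 2(b).
- The remaining terms in $(F_i-F_j)\partial_us$ have absolute row sums $O(\varepsilon)$, by (6) and Lemma 2(a).

Put $\beta_{ij}=1/(Nd_{ij}+1)$. By the last bound in (6), each near part $A$ satisfies

$$|A_{ij}|\lesssim\beta_{ij}\,\mathbf 1_{d_{ij}\le2/T}\quad(i\ne j),\qquad|A_{ii}|\lesssim\sum_{j\ne i}\beta_{ij}\,\mathbf 1_{d_{ij}\le2\varepsilon}. \tag{12}$$

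The last sum has $O(1)$ terms.

At a fixed time, let $n(r,d,w)$ count the pairs with $r_i\le r$, $d_{ij}\le d$ and $|e_i-e_j|\le w$. For $r,d\ge1/N$ and $w\ge N^{-2}$,

$$\mathbb E\,\mathbf 1_{\mathcal G}\,n(r,d,w)\lesssim N^2rd\,\min(rd,w). \tag{13}$$

Indeed, Lemma 1(b) for vertical strips leaves $O(Nr\cdot Nd)$ pairs of positions. The velocities are independent of the positions, and any two have a bounded joint density. The first two conditions confine them to an area $O(rd)$. The third reads $|u(v_i+v_j)/2+\text{const}|\le w$, and it confines them to an area $O(w)$.

We sum (13) over dyadic scales, with three consequences:

- The expectation of $\sum\beta_{ij}^2$ is $O(1)$. Hence $S^2$ has expected trace norm $O(1)$.
- Central pairs have $r_i\lesssim T^{-1/2}$. They contribute $O(1/T)$ to the expected squared Hilbert–Schmidt norm of a near part.
- Slow pairs have $|e_i-e_j|\lesssim T/(Nr_i)$ by Lemma 4. They contribute $O(T)$ to the expectation of $\sum\beta_{ij}$, and hence to the expected trace norm.

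These terms are all negligible. Only the near parts due to regular pairs remain.

*Step 3: time integral over the regular pairs.* Let $A(t)$ be any matrix satisfying (12) with only regular pairs present, and let $\Xi(t)=\int_0^tA$. We claim that, on $[0,T]$,

$$\|A\|\lesssim1/T,\qquad\|\Xi\|\lesssim1,\qquad|\Xi|_k\lesssim\sqrt k/T. \tag{14}$$

By Lemma 4, only distances $T/N\lesssim d\le2/T$ occur. Those of order $d$ contribute $O((Nd^2+1)/(Nd))=O(1/T)$ to a row or column sum of $A$. This proves the first two bounds.

For the third, sort the pairs dyadically by $D$. By Lemma 1(c), a sheet has $O(ND^2T+1)$ partners in one class. By Lemma 4, each partner contributes $O(1/(NrD))$ to $\Xi$, and this is $O(1/T)$.

On the diagonal, only pairs that come within $2\varepsilon$ contribute, and for them $D\lesssim r\varepsilon$. The diagonal entries are therefore $O(\varepsilon T+1/T)=O(1/T)$. Off the diagonal, the classes with $ND^2T\le1$ have operator norm $O(1/T)$. The other classes have squared Hilbert–Schmidt norm

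$$\lesssim\sum_{i:\,r_i(0)\ge T^{-1/2}}\frac{ND^2T}{(Nr_i(0)D)^2}=\frac TN\sum_{i:\,r_i(0)\ge T^{-1/2}}r_i(0)^{-2}\lesssim T,$$

again by Lemma 1(c). Thus $|\Xi|_k\lesssim\sqrt k/T+\sqrt T$, and (14) follows from $T^3\le k$.

*Step 4: a rotating frame.* Put $\vartheta_i=\theta_i(0)+\int_0^t\Omega(e_i)$, and define real vectors $a$ and $b$ by

$$b_i+\mathrm ia_i=\exp(-\mathrm i\vartheta_i)\,\big(\partial_x\zeta\;\delta x_i+\partial_v\zeta\;\delta\tilde v_i\big).$$

This change acts on each sheet separately. It and its inverse have norm $O(1)$, so it preserves (12) and negligibility.

Let $\hat\zeta_i=\exp(-\mathrm i\vartheta_i)\zeta(z_i)$. Up to a negligible term of norm $O(\varepsilon)$, the mean-field part of (11) becomes

$$\dot b_i+\mathrm i\dot a_i=\mathrm i\,\Omega'(e_i)\,\hat\zeta_i\,\big(b_i\operatorname{Re}\hat\zeta_i+a_i\operatorname{Im}\hat\zeta_i\big).$$

Now $\hat\zeta_i$ is real at $t=0$ and has derivative $O(\varepsilon)$. Hence $\operatorname{Im}\hat\zeta_i=O(\varepsilon T)=O(1/T)$.

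Adding the regular near parts, the system without its negligible terms has the form

$$\dot a=A_{aa}a+A_{ab}b,\qquad\dot b=(A_{ba}+\dot\Xi)a+A_{bb}b.$$

Here $\dot\Xi$ is the block of the regular near part that maps $a$ to $\dot b$. The matrix $\Xi$ satisfies (14), and

$$\|A_{aa}\|+\|A_{bb}\|\lesssim T^{-1},\qquad\|A_{ab}\|\lesssim1,\qquad\|A_{ba}\|\lesssim T^{-2}.$$

*Step 5: rescaling.* Put $c=T(b-\Xi a)$. Then

$$\begin{aligned}\dot a&=(A_{aa}+A_{ab}\Xi)\,a+T^{-1}A_{ab}\,c,\\ \dot c&=T(A_{ba}+A_{bb}\Xi-\Xi A_{aa}-\Xi A_{ab}\Xi)\,a+(A_{bb}-\Xi A_{ab})\,c.\end{aligned}$$

We have $\|\Xi\|_{(k)}\le\sqrt k\,|\Xi|_k\lesssim k/T$ and $\|\Xi A_{ab}\Xi\|_{(k)}\lesssim|\Xi|_k^2\lesssim k/T^2$. So every block has $\|\cdot\|_{(k)}\lesssim k/T$ and contributes $O(k)$ over $[0,T]$.

The last change of variables has norm $O(T)$, and its inverse has norm $O(1)$. The negligible terms thus contribute $O(k)$ in expectation. All our changes of variables and their inverses are polynomially bounded in $N$, so undoing them at times $0$ and $T$ costs $O(k)$. This proves (9) on $\mathcal G$.

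Off $\mathcal G$ we use $\log\|M_T\|\le T+\sum\log(1+4/(N|u|))$, where the sum is over crossings. By (3), those with $|u|<N^{-10}$ contribute less than $N^{-8}$ in the mean. Relative accelerations are at most $2$, so there are at most $N^{13}$ other crossings. Since $\mathbb P(\mathcal G^c)\le N^{-100}$, (9) follows.

Finally, for $k\ge\Lambda^3$ take $T=\min(k^{1/3},N^{1/4}/\Lambda)$ in (4). For smaller $k$, use the bound at $k=\lceil\Lambda^3\rceil$. Scaling gives $\mathbb E\lambda_l=\langle t_c\lambda_l\rangle\,\mathbb E\,t_c^{-1}$, and $\mathbb E\,t_c^{-1}\ge1$ by Jensen's inequality. ∎

We turn to the microscopic relaxation. It is measured by the individual energies $\mathcal E_i=\frac12v_i^2+N^{-1}\sum_j|x_i-x_j|$.

**Theorem 2.** *There is a constant $C$ such that, for all sufficiently large $N$, every sheet $i$ and all $t\ge0$,*

$$\Big\langle\max_{0\le t'\le t}|\mathcal E_i(t')-\mathcal E_i(0)|\Big\rangle\le(\log N)^C\Big(N^{-1/3}+N^{-2/3}\frac t{t_c}\Big)\frac HN .$$

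The reason is that one force field cannot resonate with many different orbital frequencies at once. We express this by an inequality of large sieve type [14], related to velocity averaging [15], along the true trajectories. It holds for every field, so the collective response need not be computed.

Set $T=N^{1/3}$. For a function $g(t,\theta)$, let $g^\flat$ be its average over the angles within $1/T$ of $\theta$.

**Lemma 5.** *For some of the sheets, let intervals $I_i\subset[0,T]$ be given, all containing one time $t_0$. Suppose that $e_i\ge1/T$ and $|e_i-e_i(t_0)|\le2/T$ on $I_i$. Then every $g$ with zero mean in $\theta$ satisfies*

$$\sum_i\Big|\int_{I_i}g^\flat(t,\theta_i(t))\,dt\Big|^2\lesssim N\int_{\bigcup I_i}\int|g|^2\,d\theta\,dt .$$

*Proof.* Let $\phi$ be the averaging kernel. Each integral on the left is the scalar product of $g$ with $\mathbf 1_{I_i}(t)[\phi(\theta-\theta_i(t))-1/2\pi]$. The Gram matrix of these functions is

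$$\Gamma_{ij}=\int_{I_i\cap I_j}W(\theta_i-\theta_j)\,dt,\qquad W=\phi*\phi-\frac1{2\pi}.$$

It suffices to show that its absolute row sums are $O(N)$. The function $W$ has zero mean, $\int|W|\le2$, and $|W(\varphi)|\le T\,\mathbf 1_{\|\varphi\|\le2/T}+1$.

Put $\omega_i=\Omega(e_i(t_0))$. On $I_i$ we have $|F_i\,\partial_v\theta|\lesssim\varepsilon T^{1/2}=1/T$, and so $\dot\theta_i=\omega_i+O(1/T)$. Write $\omega=\omega_i-\omega_j$ and $\varphi=\theta_i-\theta_j$.

Suppose first that $|\omega|\ge\Lambda/T$, with $\Lambda$ a large power of $\log N$. Then $|\dot\varphi-\omega|\le|\omega|/2$, and consequently $\int|W(\varphi)|\,dt\lesssim T$. Hence

$$\omega\,\Gamma_{ij}=\int W(\varphi)\,\dot\varphi\,dt+\int W(\varphi)\,(\omega-\dot\varphi)\,dt=O(1),$$

because $W$ has a bounded periodic primitive. By (5) and Lemma 1(c), the sum of $1/|\omega|$ over these $j$ is $O(N)$.

For the other $j$, we have $|e_i-e_j|\lesssim1/T$ on $I_i\cap I_j$. At each time, Lemma 1(c) gives $\sum_j|W(\varphi)|\lesssim T(N/T^2+1)+N/T\lesssim N/T$. Integration in time again gives $O(N)$. ∎

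*Proof of Theorem 2.* Write $g(t,\theta,e)=vF(t,x)$, so that $\dot e_i=g(t,\theta_i,e_i)$. This function has zero mean in $\theta$, since $\oint F\,dx=0$ at fixed $t$.

Two phase points satisfy $|z-z'|\lesssim|\theta-\theta'|+|r-r'|$, where $|r-r'|=2|e-e'|/(r+r')$. Together with $|v|\le r$ and (6), this yields

$$|g|\lesssim\varepsilon r,\qquad|g(t,\theta,e)-g(t,\theta',e')|\lesssim\varepsilon\big(|\theta-\theta'|+|e-e'|\big)^{1/2}+1/N. \tag{15}$$

For each sheet, cut $[0,T]$ into consecutive half-open segments, ending a segment as soon as $e_i$ has changed by $1/T$. We claim that the total number of completed segments is $O(N)$.

On a segment that starts with $e_i<2/T$, we have $|\dot e_i|\lesssim\varepsilon T^{-1/2}=T^{-2}$. So only $O(N)$ such segments are completed. Let $n$ be the number of the other completed segments. Each has length at least one, since $|\dot e_i|\lesssim\varepsilon$.

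Group these segments by the dyadic number $\tau$ for which the length lies in $[\tau,2\tau)$, and by the first point $t_0\in\tau\mathbb Z$ that they contain. A group contains at most one segment of each sheet, and it satisfies the hypotheses of Lemma 5.

For a segment $I$ of sheet $i$ and a dyadic number $K$, let $e^{(K)}=\lfloor Ke_i(t_0)\rfloor/K$. Let $K_*$ be the dyadic number in $[T,2T)$. By (15),

$$\frac1T=|J_I|+O\Big(\frac{|I|}{T^2}\Big),\qquad J_I=\int_Ig^\flat(t,\theta_i,e^{(K_*)})\,dt. \tag{16}$$

Expand $g(\cdot,\cdot,e^{(K_*)})$ as $g(\cdot,\cdot,e^{(1)})$ plus the differences $g(\cdot,\cdot,e^{(K)})-g(\cdot,\cdot,e^{(K/2)})$. At level $K$ only $O(K)$ different functions occur, and each is $O(\varepsilon K^{-1/2})$. Apply Lemma 5 to each function and to the segments of the group that use it. For one group this gives

$$\sum_I|J_I|^2\lesssim\sum_KK\cdot N\tau\cdot\varepsilon^2K^{-1}\lesssim\tau .$$

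There are $O(T/\tau)$ groups for each $\tau$. So the sum of $|J_I|^2$ over all $n$ segments is $O(T)$. Their total length is at most $NT$, and summing (16) gives

$$n/T\lesssim\sqrt{nT}+N/T.$$

Therefore $n\lesssim T^3+N\lesssim N$, as claimed.

It follows that $\sum_i\max_{[0,T]}|e_i-e_i(0)|\lesssim N/T$ on $\mathcal G$. By Lemma 1(b), $\mathcal E_i=e_i+\log2+O(\varepsilon)$ on this event. Off $\mathcal G$ we use $0\le\mathcal E_i\le H$ and the Cauchy–Schwarz inequality. By symmetry among the sheets,

$$\mathbb E\max_{[0,T]}|\mathcal E_i-\mathcal E_i(0)|\lesssim1/T.$$

Cover $[0,t]$ by at most $1+t/T$ such windows and use stationarity. This gives the bound for $\mathbb P$. Restricting to $1/2\le t_c\le1$, an event of probability close to one, and rescaling gives the microcanonical bound. ∎

## IV. Conclusions and Discussion

We have shown that the KS entropy of the OGS grows no faster than $N^{3/4}$, up to logarithms. This excludes both the linear law of Ref. [4] and the $N^{4/5}$ law of Ref. [6] as asymptotic statements. The latter can only be an effective law for moderate $N$.

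Theorem 1 also limits the number of strong instabilities. For rates $\lambda$ above $N^{-1/4}$ by a sufficient power of $\log N$, at most about $\lambda^{-3}$ of the mean exponents exceed $\lambda/t_c$. If $\lambda_1$ does decrease as $N^{-1/5}$, then $\lambda_k/\lambda_1$ tends to zero at every fixed $k/N>0$. That law is therefore incompatible with a nonzero limiting shape of the spectrum, whose existence was left open in Ref. [6].

Theorem 2 shows that microscopic relaxation in equilibrium takes at least $N^{2/3}t_c$, up to logarithms. This improves the elementary bound $N^{1/2}t_c$, but it does not reach the observed $Nt_c$.

Several questions remain open. We have no lower bound on any exponent. For the maximum exponent we obtain only a power of $\log N$, so its $N^{-1/5}$ law is neither proved nor disproved. The proposed relation between the smallest positive exponent and the relaxation time also remains a conjecture.

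We do not claim that $N^{-1/4}$ is sharp. It arises because the tidal fluctuation on each sheet, of size $N^{-1/2}$, was bounded without using its oscillation in time. Treating this fluctuation as white noise suggests $N^{-1/3}$, with logarithmic corrections, for the bulk of the spectrum. That argument is heuristic, and a proof would require control of the phases of successive close encounters.

## References

[1] T. Tsuchiya, N. Gouda and T. Konishi, Phys. Rev. E **53**, 2210 (1996).

[2] M. Roule, J.-B. Fouvry, C. Pichon and P.-H. Chavanis, arXiv:2204.02834.

[3] M. Duerinckx and L. Saint-Raymond, arXiv:1911.10151.

[4] G. Benettin, C. Froeschlé and J. P. Scheidecker, Phys. Rev. A **19**, 2454 (1979).

[5] Lj. Milanović, H. A. Posch and W. Thirring, Phys. Rev. E **57**, 2763 (1998).

[6] T. Tsuchiya and N. Gouda, arXiv:chao-dyn/9812015.

[7] P. Di Cintio and L. Casetti, arXiv:1901.08981.

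[8] M.-C. Firpo, Phys. Rev. E **57**, 6599 (1998).

[9] T. Manos and S. Ruffo, arXiv:1006.5341.

[10] J. Barré, M. Hauray and P.-E. Jabin, arXiv:1004.2177.

[11] T. Bodineau and P. Le Bris, arXiv:2602.16440.

[12] G. B. Rybicki, Astrophys. Space Sci. **14**, 56 (1971).

[13] V. I. Oseledets, Trans. Moscow Math. Soc. **19**, 197 (1968).

[14] H. L. Montgomery, Bull. Amer. Math. Soc. **84**, 547 (1978).

[15] F. Golse, P.-L. Lions, B. Perthame and R. Sentis, J. Funct. Anal. **76**, 110 (1988).
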